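\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uN}{\underline{N}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\iso}{\simeq}

\newtheorem{theorem}{Theorem}
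\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Consider a quasisimple algebraic group $G$ in a characteristic $p$ which exceeds a bound depending only on the root system, and a unipotent element $1\ne u\in G$. We prove that every irreducible $G$-module restricts to a good $A_1$ subgroup containing $u$ as the direct sum of a semisimple module and a module on which all Jordan blocks of $u$ have size $p$. We compute the semisimple part from Kazhdan--Lusztig polynomials. This determines the Jordan blocks of every unipotent element on every irreducible module, with no condition on the highest weight.

It follows that $u$ and the corresponding nilpotent element have the same partition on a restricted irreducible module exactly when that module is tilting for the $A_1$ subgroup. The proof rests on a hard Lefschetz theorem, in which the Lefschetz operator is the obstruction to lifting a module modulo $p^2$.
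\end{abstract}

\title{Unipotent Jordan blocks on irreducible modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, a quasisimple algebraic group $G$ over $k$, and a unipotent element $1\ne u\in G$. What are the Jordan blocks of $u$ on an irreducible $G$-module $L$? In characteristic $0$ one places $u$ in the image of $\SL_2$; the restriction of $L$ is semisimple, and its character gives the answer. In good characteristic $p$, an element of order $p$ still lies in a good $A_1$ subgroup, by work of Seitz \cite{Se}. But the restriction of $L$ is usually not semisimple, and the character of an $\SL_2(k)$-module does not determine its Jordan blocks.

The answer is known for particular modules. Lawther \cite{La} computed it for the minimal and adjoint modules of the exceptional groups, and Korhonen \cite{Ko1} for certain composition factors of tensor squares for classical groups. McNinch \cite{Mc1} used the fact that the adjoint module is tilting for a good $A_1$ to show that $u$ and the corresponding nilpotent element $X$ have the same adjoint partition, when $u$ has order $p$ and $p$ is very good. Premet and Stewart \cite{PS} removed the condition on the order. On other restricted irreducible modules the two partitions may differ \cite{St}, and the problem of comparing them is raised in \cite{Ko2}. For general $L$, the literature treats minimal polynomials \cite{Su}, special classes such as root elements \cite{OS}, and modules with a single non-trivial block \cite{TZ}.

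We answer the question for all $u$ and all $L$, provided that $p$ exceeds a bound depending only on the root system. As in the proof of Lusztig's character formula in \cite{AJS}, the bound is not made explicit. The main result is Theorem \ref{theorem:main}: if $L$ is restricted, then as a module for the $\SL_2(k)$ attached to $u$,
\[
L\iso(\text{a semisimple module})\oplus(\text{a sum of tilting modules $T(m)$ with $m\ge p-1$}).
\]
The simple summands are twisted tensor products $L(a)\otimes L(n)^{[1]}$. Theorem \ref{theorem:formula} gives their multiplicities and the partition of $u$, and Corollary \ref{cor:all} extends these results to all highest weights. Corollary \ref{cor:compare} shows that, for restricted $L$, the tilting condition used in \cite{Mc1} is necessary as well as sufficient for $u$ and $X$ to have the same partition.

The Lie algebra of $\SL_2(k)$ acts trivially on the factors $L(n)^{[1]}$, so it cannot detect whether they are present. We detect them by means of the class $\beta\in\Ext^2_G(L,L)$ which obstructs lifting $L$ modulo $p^2$. In \S\ref{sec:sl2} we reduce the main theorem to a hard Lefschetz property of $\beta$. In \S\ref{sec:char0} we prove a Lefschetz theorem on the affine Grassmannian, and in \S\ref{sec:charp} we identify $\beta$ with its Lefschetz operator. These two sections rely on results of Bezrukavnikov--Riche \cite{BR}, Bezrukavnikov--Yun \cite{BY}, Losev \cite{Lo}, Riche--Williamson \cite{RW} and Yun \cite{Yu}. In \S\ref{sec:cells} we use cells in the affine Weyl group to carry the Lefschetz property from $G$ to $\SL_2(k)$.

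Several of our tools come from elsewhere. Gruber \cite{Gr} introduced minimal tilting complexes to the study of $G$-modules and related them to Kazhdan--Lusztig polynomials. The link between cells and tensor ideals is due to Ostrik \cite{Os}. The idea that tensoring with an object of a smallest cell splits morphisms occurs in \cite{KMMZ} and \cite{BEO}. Baine, Fell, Romanov, Sherman and Williamson \cite{BFRSW} conjectured that the action of a regular nilpotent element computes hypercohomology on the affine Grassmannian; Corollary \ref{cor:regular} is a counterpart for regular unipotent elements.

Modules are rational and finite dimensional. We write $J_n$ for a unipotent Jordan block of size $n\le p$, viewed as a module for the cyclic group of order $p$. The notation $M\equiv M'$ means that $M$ and $M'$ become isomorphic once all summands $J_p$ are removed. For $a,b<p$ one has the classical rule
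\begin{equation}\label{eq:CG}
J_a\otimes J_b\equiv J_{|a-b|+1}\oplus J_{|a-b|+3}\oplus\dots\oplus J_{\min(a+b,\,2p-a-b)-1}.
\end{equation}

\section{Simple groups in large characteristic}

We may assume that $G$ is simply connected and comes from a split group over $\Z$. Let $R$ be its root system. We write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ for the simple, Weyl, induced and indecomposable tilting modules, and $\chi(\lambda)$ for the Weyl character. Our general reference is \cite{Ja}.

\subsection{Large primes and bounded modules}

From now on $p$ is \emph{large}, that is, greater than a bound depending only on $R$. Given a constant $K$, call a module \emph{bounded} if its weights $\eta$ satisfy $|\langle\eta,\alpha^\vee\rangle|\le Kp$ for all $\alpha\in R$. An assertion about bounded modules means that, for every $K$, the assertion holds once $p$ exceeds a bound depending on $R$ and $K$. Assertions about finite subsets of the affine Weyl group are to be read in the same way. The proof of the main theorem uses finitely many constants $K$ and finitely many such subsets, all determined by $R$.

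\subsection{Alcoves}

Let $W_f$ be the Weyl group and $W=W_f\ltimes\Z R$ the affine Weyl group, acting on weights by the $p$-dilated dot action. Let $s_0$ be the affine simple reflection. The set $W^+$ of those $w$ for which $w\cdot0$ is dominant consists of the shortest elements of the cosets $W_fw$. For $w\in W^+$ put $L_w=L(w\cdot0)$ and $T_w=T(w\cdot0)$.

Let $\overline C$ be the set of weights in the closed fundamental alcove. For $\mu\in\overline C$, let $W_\mu$ be its stabilizer, and let $\pr_\mu$ be the projection onto the linkage class $\Rep_\mu$. The translation functor $\tau_\lambda^\mu:\Rep_\lambda\to\Rep_\mu$ is a direct summand of $E\otimes-$ for a bounded tilting module $E$ \cite[II.7.6]{Ja}. The functor $\tau_0^\mu\tau_\mu^0$ multiplies characters by $|W_\mu|$.

Each dominant weight is $x\cdot\mu$ for a unique pair $(x,\mu)$ such that $\mu\in\overline C$ and $x\in W^+$ is longest in $xW_\mu$. We call such a pair a \emph{label}. If $w$ is the shortest element of $xW_\mu$, then by \cite[II.7.15, II.E.11]{Ja}
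\begin{equation}\label{eq:translate}
L(x\cdot\mu)=\tau_0^\mu L_w,\qquad \tau_\mu^0\,T(x\cdot\mu)=T_x .
\end{equation}

\subsection{Subgroups of type $A_1$}\label{sub:a1}

Put $S=\SL_2$. Each non-zero nilpotent orbit in characteristic $0$ has a representative which is distinguished in a standard Levi subgroup. Choose a corresponding homomorphism $\phi$ from $S$ to that Levi subgroup, defined over $\Q$ and taking the diagonal torus into the split maximal torus. Since $p$ is large, $\phi$ is defined over $\Z_{(p)}$, and we may reduce it modulo $p$. By the Bala--Carter theorem, the elements
\[
u=\phi\begin{pmatrix}1&1\\0&1\end{pmatrix}\in G(\F_p)
\quad\text{and}\quad
X=d\phi\begin{pmatrix}0&1\\0&0\end{pmatrix}
\]
obtained in this way represent all non-trivial unipotent classes and the corresponding nilpotent orbits. These $\phi$ are the sub-principal homomorphisms of \cite{Mc2}, and up to conjugacy their images are the good $A_1$ subgroups of \cite{Se}. We fix one $\phi$ and use it to regard $G$-modules as $S$-modules.

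Let $Z$ be the connected center of the Levi subgroup. A distinguished nilpotent element is even, so $\phi(-1)$ is central in the Levi subgroup. Hence
\begin{equation}\label{eq:minus-one}
\phi(-1)\in Z\cdot Z(G).
\end{equation}

Tilting $G$-modules restrict to tilting $S$-modules. This holds for the fundamental ones because their $S$-weights are less than $p$, and each indecomposable tilting module is a summand of a tensor product of fundamental ones.

\subsection{Tilting complexes and a Bockstein}

The bounded homotopy category of tilting modules is equivalent to $D^b(\Rep G)$. Each module $M$ is therefore represented by a complex of tilting modules. Any such complex is the direct sum of a contractible complex and the \emph{minimal complex} of $M$, whose differentials lie in the radical $\rad$ of the category of tilting modules; see \cite{Gr}.

For an indecomposable tilting module $E$, consider the additive functor $m_E=\Hom(E,-)/\rad(E,-)$. If $C$ represents $M$, put $m^i_E(M)=\HH^i(m_E(C))$. This is the multiplicity space of $E$ in degree $i$ of the minimal complex.

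Let $\OO$ be the ring of Witt vectors of $k$. Tilting modules, and morphisms between them, lift to $\OO$ \cite[Chapter II.E]{Ja}. Given a complex $(C,\partial)$ of tilting modules, lift its terms and choose a lift $\tilde\partial$ of $\partial$. Then $\tilde\partial^2=p\tilde\beta$, where $\tilde\beta$ commutes with $\tilde\partial$. The reduction of $\tilde\beta$ is a chain map $\beta_C:C\to C[2]$. The same construction applies to $S$.

\begin{lem}\label{lem:bockstein}
The maps $\beta_C$ define a natural transformation $\beta:\mathrm{id}\to[2]$ of $D^b(\Rep G)$ which commutes with the shift. It is compatible with restriction to $S$, and with every direct summand of a functor $E\otimes-$, where $E$ is tilting.
\end{lem}

\begin{proof}
Let $f:C\to C'$ be a chain map, with lift $\tilde f$. Write $\tilde\partial\tilde f-\tilde f\tilde\partial=p\tilde h$. Then $\tilde\partial^2\tilde f-\tilde f\tilde\partial^2=p(\tilde\partial\tilde h+\tilde h\tilde\partial)$, so $\beta_{C'}f$ is homotopic to $f\beta_C$. This proves naturality and, for $f=\mathrm{id}$, independence of the choices. Changing the sign of $\tilde\partial$ does not change $\tilde\beta$. Restriction and $E\otimes-$ are defined over $\OO$, so they commute with $\beta$. The statement about summands follows by naturality.
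\end{proof}

Call $M$ \emph{Lefschetz} if $\beta^i:m_E^{-i}(M)\to m_E^i(M)$ is bijective for all $E$ and all $i\ge0$. Equivalently, $\beta^i:D^{-i}\to D^i$ is an isomorphism for the minimal complex $D$ of $M$. A direct sum is Lefschetz if and only if each summand is.

\section{Semisimplicity and $\SL_2(k)$}\label{sec:sl2}

An $S$-module is \emph{negligible} if it is a direct sum of modules $T(m)$ with $m\ge p-1$. It is then a summand of $L(p-1)\otimes E$ for some $E$. So it is projective for $\SL_2(\F_p)$, and both $u$ and $X$ act on it with all blocks of size $p$. Its character vanishes at $\diag(\zeta,\zeta^{-1})$ whenever $\zeta\in\C$ satisfies $\zeta^{2p}=1\ne\zeta^2$.

The morphisms of tilting $S$-modules which are killed by all $m_{L(j)}$, $0\le j\le p-2$, form a tensor ideal. The quotient is the semisimple tensor category $\Ver_p$, with simple objects $L(0),\dots,L(p-2)$; see \cite{GM}. In it, a tensor product of non-zero morphisms is non-zero. Write $\Phi$ for the quotient functor, and also for its composite with restriction from $G$. If the tilting complex $C$ represents $M$, put
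\[
\Phi^i(M)=\HH^i(\Phi(C))\in\Ver_p .
\]

For $0\le j\le p-2$ and $0\le n<p$, put $j_n=j$ if $n$ is even, and $j_n=p-2-j$ if $n$ is odd. Set
\[
L_{j,n}=L(np+j_n)=L(j_n)\otimes L(n)^{[1]} .
\]

\begin{prop}\label{prop:sl2}
Let $M$ be an $S$-module whose weights are less than $p(p-2)$. Suppose that $\beta^i:\Phi^{-i}(M)\to\Phi^i(M)$ is an isomorphism for all $i\ge0$. Then $M$ is the direct sum of a negligible module and of modules $L_{j,n}$. The multiplicity of $L_{j,n}$ is
\begin{equation}\label{eq:ajn}
a_{j,n}=[\Phi^n(M):L(j)]-[\Phi^{n+2}(M):L(j)].
\end{equation}
\end{prop}

\begin{proof}
By naturality of $\beta$, the hypothesis passes to summands. So assume that $M$ is indecomposable and not negligible. In our range, the Weyl modules with highest weight congruent to $-1$ modulo $p$ are simple and negligible, and they have no extensions with one another. Hence the composition factors of $M$ are among the modules $V_n=L_{j,n}$, $n\le p-3$, for a single $j$.

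In the category of modules with composition factors $V_0,\dots,V_{p-1}$, the projective cover and injective hull of $V_n$, for $n\le p-2$, is the negligible module
\[
P_n=T(2p-2-j_n)\otimes L(n)^{[1]} .
\]
Its Loewy layers are $V_n$, $V_{n-1}\oplus V_{n+1}$, $V_n$, where $V_{-1}=0$. If $\rad^2M\ne0$, then some $P_n$ embeds in $M$ and splits off. So $\rad^2M=0$, and $M$ is described by a representation of a quiver of type $A$ with alternating orientation. By Gabriel's theorem, $M$ is simple, or it has composition factors $V_a,V_{a+1},\dots,V_b$ with $a<b$, lying alternately in the head and the socle. Call this module $M^+(a,b)$ if $V_b$ is in the head, and $M^-(a,b)$ otherwise.

Let $\Omega$ denote the kernel of a projective cover. From the structure of the $P_n$ one finds
\[
\Omega^rV_n=\begin{cases}M^+(n-r,\,n+r)&\text{if }1\le r\le n,\\ M^+(r-n-1,\,n+r)&\text{if }r>n.\end{cases}
\]
Every $M^+(a,b)$ occurs in this list. Dually, every $M^-(a,b)$ is some $\Omega^{-r}V_n$. Thus $M=\Omega^rV_n$ for some $r\in\Z$. Since $\Phi$ kills the $P_n$, we have $\Phi^i(M)=\Phi^{i-r}(V_n)$.

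The Weyl module with head $V_n$ is $\Omega^nV_0$, so its $\Phi^\bullet$ is $L(j)$ in degree $n$. Apply the long exact sequence to $0\to V_{n-1}\to\Omega^nV_0\to V_n\to0$. By induction, $\Phi^i(V_n)=L(j)$ for $i=-n,-n+2,\dots,n$, and $\Phi^i(V_n)=0$ otherwise.

The degrees in which $\Phi^\bullet(M)$ is non-zero are therefore symmetric about $r$. By hypothesis they are symmetric about $0$. So $r=0$ and $M=V_n$, and \eqref{eq:ajn} holds.
\end{proof}

\section{Hard Lefschetz in characteristic $0$}\label{sec:char0}

\subsection{The Hecke algebra}

Let $H_x$ ($x\in W$) be the standard basis of the Hecke algebra of $W$ over $\Z[v^{\pm1}]$, normalized by $(H_s+v)(H_s-v^{-1})=0$. Let $\uH_x$ be the Kazhdan--Lusztig basis, so that $\uH_s=H_s+v$. Write $\uH_x\uH_y=\sum_zh_{x,y,z}\uH_z$, and let $b_y=\sum_zP_{z,y}(1)z\in\Z[W]$ be the value of $\uH_y$ at $v=1$.

The antispherical module $N$ is the right module induced from the character $H_s\mapsto-v$ of the Hecke algebra of $W_f$. It has a standard basis $N_x=N_eH_x$ and a self-dual basis $\uN_x=N_e\uH_x=\sum_yn_{y,x}N_y$, both indexed by $W^+$. The $h_{x,y,z}$ and the $n_{y,x}$ have non-negative coefficients. Let $\tN_w$ be the unique self-dual element of $N_w+\sum_{y<w}v^{-1}\Z[v^{-1}]N_y$. For $w,x\in W^+$ and $y\in W$, define Laurent polynomials $c^x_{w,y}$ by
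\begin{equation}\label{eq:c}
\tN_w\,\uH_y=\sum_{x\in W^+}c^x_{w,y}(-v)\,\uN_x .
\end{equation}

For a ring $A$ in which $2$ is invertible, let $\MM_A$ be the diagrammatic antispherical category of \cite{RW} over $A$, completed under sums and summands, with the grading forgotten. Its morphism spaces are finitely generated $A$-modules and commute with base change. The Hecke category acts on it from the right. Over a field, we write $B_y$ ($y\in W$) and $\overline B_x$ ($x\in W^+$) for the indecomposable objects of the two categories, and $m_x$ for the multiplicity functor of $\overline B_x$. In characteristic $0$, the space $\Hom(\overline B_x,\overline B_z)$ has graded dimension $\sum_yn_{y,x}n_{y,z}$; see \cite{RW,LW}.

\subsection{Tilting sheaves}

Let $\mathcal G$ be the loop group of the split simply connected group, over an auxiliary finite field, whose affine Weyl group is $W$. Let $\mathcal G^+$ be the group of regular loops, $I\subset\mathcal G^+$ the Iwahori subgroup, and $I^-$ the opposite Iwahori subgroup. Put
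\[
\Fl=I\backslash\mathcal G,\qquad\Gr=\mathcal G^+\backslash\mathcal G,\qquad\pi:\Fl\to\Gr .
\]
The $I$-orbits are affine spaces $\Fl_y$ ($y\in W$) and $\Gr_w$ ($w\in W^+$). We use sheaves with coefficients in $\K=\overline\Q_l$, and morphisms are taken after passing to the algebraic closure of the finite field. Let $\IC_w$ be the intersection complex of $\overline{\Gr}_w$, and let $\TT_y$ be the indecomposable tilting perverse sheaf on $\overline{\Fl}_y$. The indecomposable tilting sheaves on $\Gr$ are the $\pi_*\TT_x$ with $x\in W^+$ \cite{Yu}. Their bounded homotopy category is the derived category of complexes on $\Gr$ constructible along the orbits \cite{BBM}.

We need the following form of Koszul duality. It combines the description of $\MM_\K$ by Iwahori--Whittaker sheaves \cite[\S11]{RW} with the duality between these and sheaves on $\Gr$ \cite[Introduction and \S5]{BY}.

\begin{theorem}[Riche--Williamson, Bezrukavnikov--Yun]\label{theorem:BY}
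There is an equivalence from $\MM_\K$ to the category of tilting sheaves on $\Gr$ which takes $\overline B_x$ to $\pi_*\TT_x$. It takes the action of $B_y$ to convolution with the free-monodromic tilting sheaf $\widehat\TT_y$. For an $I$-equivariant complex $K$ on $\Gr$, the complex $K\star\widehat\TT_y$ is naturally isomorphic to the ordinary convolution $K\star\TT_y$.
\end{theorem}

Let $C_w$ be a bounded complex in $\MM_\K$ which corresponds to $\IC_w$. Fix an ample $I$-equivariant line bundle on $\Gr$, and let $\eta_w:C_w\to C_w[2]$ be multiplication by its first Chern class.

\subsection{The Lefschetz theorem}

\begin{prop}\label{prop:HL0}
Let $w,x\in W^+$ and $y\in W$, and put $U^i=\HH^i(m_x(C_wB_y))$. Then $\eta_w^i$ induces an isomorphism $U^{-i}\to U^i$ for all $i\ge0$. Moreover $\sum_i(\dim U^i)v^i=c^x_{w,y}(v)$, and $U^i=0$ for $|i|>\ell(w)$.
\end{prop}

\begin{proof}
The quotients $\BB=\Fl/I^-$ and $\BB'=\Gr/I^-$ are smooth algebraic stacks. They classify bundles on the projective line with Borel reductions at $0$ and $\infty$, respectively at $\infty$. Their points are indexed by $W$ and $W^+$, and the point $x$ has codimension $\ell(x)$ and connected automorphism group. Only open substacks of finite type will be involved.

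On both stacks, normalize perverse degrees so that the constant sheaf in degree $0$ is perverse. Let $\IC^x$ be the simple perverse sheaf of weight $0$ attached to $x$. For $x\in W^+$, the sheaf $\IC^x$ on $\BB'$ pulls back to $\IC^x$ on $\BB$. Let $q$ denote either quotient map. For $K$ on $\Fl$ or $\Gr$, and $F$ on the corresponding stack, put
\[
\langle K,F\rangle=R\Gamma(K\otimes q^*F).
\]

\emph{Step 1. The functor $\langle\TT_y,-\rangle$ is t-exact, and $\langle\TT_y,\IC^x\rangle$ is $\K$ if $x=y$ and $0$ otherwise.} This is a form of Yun's geometric Ringel duality \cite[\S\S4--5]{Yu}; we recall the argument.

The pro-unipotent radical of $I$ acts on $Y=\overline{\Fl}_y$ through an algebraic group $J$. Its Lie algebra is complementary to that of $I^-$. So each orbit is smooth over $\BB$, and the map $Y\times J\to Y\times\BB$, $(a,g)\mapsto(a,q(ag))$, is smooth. If $K$ is $J$-equivariant, the pullback of $K\boxtimes F$ becomes $(K\otimes q^*F)\boxtimes\K_J$ after the substitution $a\mapsto ag^{-1}$. Hence, for perverse $F$, the functor $-\otimes q^*F$ preserves perversity of such $K$, and it commutes with $!$- and $*$-extension from the orbits.

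Since the orbits are affine, Artin's theorem places $\langle K,F\rangle$ in degrees $\ge0$ for standard $K$, and in degrees $\le0$ for costandard $K$. The sheaf $\TT_y$ has filtrations of both kinds, which proves exactness.

It remains to find an Euler characteristic. The standard sheaf of $\Fl_z$ occurs $P_{z,y}(1)$ times in $\TT_y$. The stalks of $\IC^x$ are given by the inverse Kazhdan--Lusztig polynomials $Q_{x,z}$ \cite[\S5]{KL}. Localizing at the torus fixed point of each $\Fl_z$, we obtain
\[
\dim\langle\TT_y,\IC^x\rangle=\sum_z(-1)^{\ell(z)-\ell(x)}Q_{x,z}(1)P_{z,y}(1)=\delta_{x,y}.
\]

By the projection formula, the functor $\langle-,\IC^x\rangle$ on tilting sheaves on $\Gr$ is now concentrated in degree $0$ and isomorphic to $m_x$. A cohomological functor which is concentrated in degree $0$ on tilting objects is computed termwise on complexes of them. Applied to $\langle-\star\widehat\TT_y,\IC^x\rangle$, this gives
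\[
U^i\iso\HH^i\langle\IC_w\star\TT_y,\IC^x\rangle ,
\]
compatibly with $\eta_w$.

\emph{Step 2. The Lefschetz property.} Consider the Hecke stack
\[
\mathscr H=\overline{\Gr}_w\times^I(\mathcal G/I^-),
\]
with its projection $f:\mathscr H\to\BB$ and its multiplication map $g:\mathscr H\to\BB'$. The map $f$ is projective, with fibre $\overline{\Gr}_w$. Our equivariant line bundle defines an $f$-ample line bundle on $\mathscr H$, and $\IC_w$ defines a complex $\widetilde\IC_w$. Put $\mathcal A=\widetilde\IC_w\otimes g^*\IC^x$.

The map $g$ comes from a $\mathcal G$-equivariant map to the homogeneous space $\Gr$. So, locally in the smooth topology, it is a projection, and $\mathcal A$ is a shifted external product of two intersection complexes. The support of $\mathcal A$ has dimension $\dim\BB+\ell(w)-\ell(x)$, and its generic stalk lies in degree $\ell(x)-\ell(w)$. Thus $\mathcal A$ is pure of weight $0$, and $\mathcal A[\dim\BB]$ is perverse in the usual normalization.

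The relative hard Lefschetz theorem \cite[5.4.10]{BBD} gives isomorphisms
\[
\eta^i:{}^p\HH^{-i}(f_*\mathcal A)\to{}^p\HH^{i}(f_*\mathcal A).
\]
The sheaf ${}^p\HH^i(f_*\mathcal A)$ is pure of weight $i$, and it vanishes for $|i|>\ell(w)$. Base change and the projection formula identify $\langle\IC_w\star\TT_y,\IC^x\rangle$ with $\langle\TT_y,f_*\mathcal A\rangle$, and $\eta_w$ with $\eta$. By Step 1,
\[
U^i\iso\langle\TT_y,{}^p\HH^i(f_*\mathcal A)\rangle .
\]
This proves the Lefschetz property and the vanishing. It also shows that $U^i$ is pure of weight $i$.

\emph{Step 3. The dimensions.} Record a line of weight $1$ in degree $0$ by $v$, and the normalized standard sheaves by $H_z$ and $N_z$. Mixed complexes on $\Fl$ and $\Gr$ then have classes in the Hecke algebra and in $N$, and convolution becomes multiplication. The class of $\IC_w$ is $\tN_w$. By \cite{Yu}, the mixed tilting sheaves $\TT_y$ and $\pi_*\TT_x$ have classes $\uH_y$ and $\uN_x$. By Step 1, pairing with $\IC^x$ extracts the coefficient of $\uN_x$. So the coefficient of $\uN_x$ in $\tN_w\uH_y$ is $\sum_i(\dim U^i)(-v)^i$, as required.
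\end{proof}

\subsection{Uniqueness of the Lefschetz operator}

\begin{lem}\label{lem:centre}
Let $\Lambda$ be a finite lower set in $W^+$ which contains $s_0$. Suppose that classes $\gamma_w\in\Hom(C_w,C_w[2])$, $w\in\Lambda$, commute with all morphisms $C_x\to C_w[n]$, where $x,w\in\Lambda$. Then $(\gamma_w)$ is a scalar multiple of $(\eta_w)$.
\end{lem}

\begin{proof}
The variety $\overline{\Gr}_{s_0}$ is a projective line, so $\eta_{s_0}$ spans $\Hom(C_{s_0},C_{s_0}[2])$. We may therefore assume that $\gamma_{s_0}=0$. Clearly $\gamma_e=0$. Let $\ell(w)\ge2$, and assume inductively that $\gamma_x=0$ for $x<w$. Hypercohomology is faithful on morphisms between shifts of the $\IC_w$ \cite{Gi}. So it suffices to show that $\gamma_w$ acts by zero on $\HH^*(\IC_w)$.

Suppose that $a\in\HH^*(\IC_w)$ has non-zero restriction to the boundary of $\Gr_w$. Choose a minimal closed union $Y$ of boundary orbits on which $a$ is non-zero, and an orbit $\Gr_x$ which is open in $Y$. Then $a|_Y$ comes from a non-zero element of $\HH^*_c(\Gr_x,\IC_w)$. By parity vanishing, each morphism $\IC_w\to\IC_x[n]$ defined over $\Gr_x$ extends to $\Gr$, and $\HH^*_c(\Gr_x,\IC_x)$ embeds in $\HH^*(\IC_x)$. Hence some morphism $\IC_w\to\IC_x[n]$ does not kill $a$.

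By the inductive assumption, all such morphisms kill the image of $\gamma_w$. So this image comes from $\HH^*_c(\Gr_w,\IC_w)$ and lies in degree $\ell(w)$. The same argument for the Verdier dual of $\gamma_w$ shows that $\gamma_w$ vanishes outside degree $-\ell(w)$. Since $\gamma_w$ has degree $2<2\ell(w)$, it is zero.
\end{proof}

\section{Hard Lefschetz in characteristic $p$}\label{sec:charp}

\subsection{Wall-crossing functors}

For a tilting module $E$ and $\lambda,\mu\in\overline C$, consider the endofunctor
\[
P^E_{\lambda\mu}=\tau_\mu^0\circ\pr_\mu\circ(E\otimes-)\circ\tau_0^\lambda
\]
of $\Rep_0$. The following results hold whenever $p$ exceeds the Coxeter number.

\begin{theorem}[Bezrukavnikov--Riche, Riche--Williamson, Losev]\label{theorem:action}
The Hecke category over $k$ acts on $\Rep_0$ from the right, with $B_s$ acting by wall crossing. Write $\Theta_y$ for the action of $B_y$.
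\begin{enumerate}
\item Acting on the trivial module gives an equivalence from $\MM_k$ to the category of tilting modules in $\Rep_0$, and this takes $\overline B_x$ to $T_x$.
\item Each $P^E_{\lambda\mu}$ is a direct sum of functors $\Theta_y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The action is constructed in \cite[Theorem 6.3]{BR} by means of Harish-Chandra bimodules, and (1) is then \cite[Theorem 5.3.1]{RW}. Let $\widehat U$ be the enveloping algebra, completed at the trivial Harish-Chandra character. The functor $P^E_{\lambda\mu}$ is given by a $\widehat U$-bimodule which is a summand of $E'\otimes\widehat U$ for a tilting module $E'$. By \cite[Theorem 1.2]{Lo}, such a bimodule is a direct sum of the images of the $B_y$, with $y$ in the extended affine Weyl group. Only those with $y\in W$ preserve $\Rep_0$.
\end{proof}

For $x$ and $y$ in a given finite set and $p$ large, $\overline B_x$ and $B_y$ are obtained by reduction from characteristic $0$. Identify the Grothendieck group of $\Rep_0$ with the specialization $N_{(1)}$ of $N$ at $v=1$, by $\chi(x\cdot0)\mapsto N_x$. Then $T_x$ has class $\uN_x$, and $\Theta_y$ acts as $b_y$. With \eqref{eq:translate} this gives, for bounded tilting modules,
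\begin{equation}\label{eq:tilting-char}
\Theta_yT_x\iso\bigoplus_{z\in W^+}T_z^{\oplus h_{x,y,z}(1)},\qquad
\ch T(x\cdot\mu)=\frac1{|W_\mu|}\sum_yn_{y,x}(1)\chi(y\cdot\mu),
\end{equation}
where $(x,\mu)$ is a label in the second formula.

\begin{prop}\label{prop:HLp}
Let $w\in W^+$ and $y\in W$ range over a finite set. For large $p$, the module $\Theta_yL_w$ is Lefschetz, and $\sum_i\dim m^i_{T_x}(\Theta_yL_w)\,v^i=c^x_{w,y}(v)$ for all $x\in W^+$.
\end{prop}

\begin{proof}
Let $\Lambda$ be a finite lower set containing $s_0$ and the given elements $w$. We first reduce the results of \S\ref{sec:char0} modulo $p$. Choose a finitely generated subring $A\subset\K$ over which the following finite collection of data is defined:
\begin{itemize}
\item the idempotents which cut out the relevant $\overline B_x$ and $B_y$;
\item the complexes $C_w$ and the maps $\eta_w$, for $w\in\Lambda$;
\item complexes $\Delta_w$ and $\nabla_w$ representing the standard and costandard sheaves;
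\item homotopy equivalences from the $C_wB_y$ to minimal complexes, and the inverses of the Lefschetz isomorphisms between the terms of the latter.
\end{itemize}
We take $C_w$, $\Delta_w$ and $\nabla_w$ to be built from one copy of $\overline B_w$ in degree $0$, together with objects $\overline B_z$, $z<w$. After inverting an element of $A$, the finitely many morphism spaces, kernels and cokernels used below are free and commute with base change. For large $p$ there is a homomorphism $A\to k$. By Theorem \ref{theorem:action}(1), we obtain complexes of tilting $G$-modules, which we denote by the same symbols.

The complex $\Delta_w$ has no non-zero morphism to any $T_z[i]$ with $z<w$. Together with the description of its terms, this shows that it represents $\Delta(w\cdot0)$. Dually, $\nabla_w$ represents $\nabla(w\cdot0)$. The spaces $\Hom(\Delta_x,C_w[i])$ and $\Hom(C_w,\nabla_x[i])$ vanish for $i<0$, so $C_w$ represents a module. They also vanish for $i=0$ and $x\ne w$, so the head and socle of this module are sums of copies of $L_w$. Since $L_w$ occurs once as a composition factor, $C_w$ represents $L_w$.

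The minimal complexes remain minimal, as their differentials have positive degree. Proposition \ref{prop:HL0} therefore gives the stated multiplicities, together with the Lefschetz property for the operator $\Theta_y(\eta_w)$.

Lemma \ref{lem:centre} describes the kernel of a linear map, so it also persists over $k$. By Lemma \ref{lem:bockstein}, the classes $\beta_{L_w}$ satisfy its hypothesis. Thus $\beta_{L_w}=\kappa\eta_w$ for all $w\in\Lambda$, with a single $\kappa\in k$. Since $\Theta_y$ is a summand of tensoring with a tilting module, $\beta_{\Theta_yL_w}=\kappa\,\Theta_y(\eta_w)$. It remains to prove that $\kappa\ne0$.

Put $\lambda=s_0\cdot0$. The lift $\tilde T$ of $T(\lambda)$ lies in exact sequences
\[
0\to\OO\to\tilde T\to\nabla(\lambda)_\OO\to0,\qquad0\to\Delta(\lambda)_\OO\to\tilde T\to\OO\to0 .
\]
The maps $\OO\to\tilde T\to\OO$ lift the minimal complex $k\to T(\lambda)\to k$ of $L(\lambda)$. Let their composite be multiplication by $a$. The cokernel of $\Delta(\lambda)_\OO\oplus\OO\to\tilde T$ is isomorphic both to $\OO/a\OO$ and to the cokernel of $\Delta(\lambda)_\OO\to\nabla(\lambda)_\OO$. The length of the latter is computed by Jantzen's sum formula \cite[II.8.19]{Ja}, which here has the single term $\chi(0)$. So $a$ is $p$ times a unit. Hence $\beta:m_k^{-1}(L_{s_0})\to m_k^1(L_{s_0})$ is non-zero, and $\kappa\ne0$.
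\end{proof}

\subsection{Tensor products}

The effect of translation and tensor products on Weyl characters \cite[II.7.5, II.7.8]{Ja} shows that $P^E_{\lambda\mu}$ acts on $N_{(1)}$ as right multiplication by
\begin{equation}\label{eq:g}
g^E_{\lambda\mu}=\sum_{z\in W}(\dim E_{z\cdot\mu-\lambda})\,z=\sum_{y\in W}e^E_{\lambda\mu}(y)\,b_y .
\end{equation}
The second equality defines the integers $e^E_{\lambda\mu}(y)$.

The action of $\Z[W]$ on $N_{(1)}$ is faithful, as one sees from alcoves far from the walls of the dominant chamber. In any characteristic, $\Theta_y$ acts as $y$ plus a non-negative combination of other elements. So a summand $\Theta_y$ of $P^E_{\lambda\mu}$ has $E_{y\cdot\mu-\lambda}\ne0$. For bounded $E$ this confines $y$ to a finite set, and we conclude that
\begin{equation}\label{eq:decomp}
P^E_{\lambda\mu}\iso\bigoplus_y\Theta_y^{\oplus e^E_{\lambda\mu}(y)} .
\end{equation}

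For the rest of the paper, $L$ is a restricted irreducible $G$-module. Using \eqref{eq:translate}, write
\[
L=L(w\cdot\lambda)=\tau_0^\lambda L_w,\qquad\lambda\in\overline C,\quad w\in W^+ .
\]
As $L$ is restricted, $w$ lies in a finite set depending only on $R$.

\begin{prop}\label{prop:tensor}
If $E$ is a bounded tilting module, then $E\otimes L$ is Lefschetz. For each label $(x,\mu)$, the multiplicity of $T(x\cdot\mu)$ in degree $i$ of its minimal complex is the coefficient of $v^i$ in
\[
\sum_ye^E_{\lambda\mu}(y)\,c^x_{w,y}(v).
\]
In particular, the terms of this complex are bounded.
\end{prop}

\begin{proof}
By \eqref{eq:translate}, $\tau_\mu^0$ takes distinct indecomposable tilting modules to distinct indecomposable tilting modules. So it preserves the radical, and there are isomorphisms
\[
m^i_{T(x\cdot\mu)}(E\otimes L)\iso m^i_{T_x}(P^E_{\lambda\mu}L_w).
\]
They commute with $\beta$, by Lemma \ref{lem:bockstein}. Now apply \eqref{eq:decomp} and Proposition \ref{prop:HLp}.
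\end{proof}

\section{Cells}\label{sec:cells}

The restriction to $S$ of a minimal complex is usually not minimal, and a Lefschetz property of the terms of a complex need not pass to its cohomology. We shall find a tilting module $T$ with $\Phi(T)\ne0$ such that $\Phi$ kills the differential of the minimal complex of $T\otimes L$.

\subsection{Nilpotence of the radical}

\begin{lem}\label{lem:nilpotent}
There is an integer $r$, depending only on $R$ and not on the constant $K$, such that every composite of $r$ radical morphisms between bounded tilting modules is zero.
\end{lem}

\begin{proof}
The functors $\tau_\mu^0$ are faithful and preserve the radical, so we may work in $\Rep_0$. There the morphism spaces are graded, $\Hom(T_x,T_z)$ has graded dimension $\sum_yn_{y,x}n_{y,z}$, and the radical is the part of positive degree. It suffices to bound $\deg n_{y,x}$ independently of $x$ and $y$.

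Let $w_0$ be the longest element of $W_f$, and put $l=\ell(w_0)$. If $z\in W^+$ is longest in $zW_f$, then
\begin{equation}\label{eq:steinberg}
\uN_z=\sum_{t\in W_f}v^{\ell(t)}N_{zt}.
\end{equation}
Indeed, these terms occur in $\uN_z$. There are no others, because for large $p$ the module $T_z$ is obtained by translating the simple Weyl module $\Delta(z\cdot(-\rho))$.

Translate the alcove of $y$ by $2p\rho$, and let $y'\in W^+$ correspond to the result. Then $y'W_f\subset W^+$. A minimal gallery between the two alcoves stays in the dominant chamber, and gives $y'=ys_1\cdots s_m$ with $m$ depending only on $R$. Consider
\[
\xi=\uN_x\uH_{s_1}\cdots\uH_{s_m}\uH_{w_0}.
\]
The $\uH_s$ and $\uH_{w_0}$ act on the standard basis of $N$ with non-negative coefficients. So the coefficient of $N_{y'}$ in $\xi$ has degree at least $\deg n_{y,x}-l$. On the other hand, $\xi$ is a combination of the elements \eqref{eq:steinberg} with coefficients of degree at most $m+l$. Hence $\deg n_{y,x}\le m+3l$.
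\end{proof}

\subsection{The choice of $T$}\label{sub:choice}

Let $\mathbf a$ be Lusztig's function on $W$. We use the following facts from \cite{Lu1}, \cite[Chapters 14, 15]{Lu2} and \cite{LX}.
\begin{enumerate}
\item[C1.] There are finitely many right cells, and $\mathbf a$ is constant on two-sided cells. If $h_{x,y,z}\ne0$, then $\mathbf a(z)\ge\max(\mathbf a(x),\mathbf a(y))$.
\item[C2.] The set $W^+$ is a union of right cells, and it meets every left cell. If $h_{x,y,z}\ne0$ and $z\in W^+$, then $x\in W^+$.
\item[C3.] (Property P15.) If $\mathbf a(x)=\mathbf a(y)$, then for all $t,z\in W$ and independent variables $v,v'$,
\[
\sum_{y'}h_{t,y,y'}(v)\,h_{y',z,x}(v')=\sum_{y'}h_{y,z,y'}(v')\,h_{t,y',x}(v).
\]
\end{enumerate}

Fix, independently of $p$, a representative of each right cell in $W^+$. Among the representatives $d$ with $\Phi(T_d)\ne0$, which include $e$, choose one with $\mathbf a(d)$ maximal. Put
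\[
T=T_d,\qquad a=\mathbf a(d).
\]

\begin{lem}\label{lem:a}
\begin{enumerate}
\item Let $(x,\mu)$ be a label with $T(x\cdot\mu)$ bounded. If $\mathbf a(x)>a$, then $\Phi(T(x\cdot\mu))=0$.
\item If $e^T_{\lambda\mu}(y)\ne0$, then $\mathbf a(y)\ge a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $d'$ represent the right cell of $x$. By the choice of $d$, we have $\Phi(T_{d'})=0$. Choose $z$ with $h_{d',z,x}\ne0$. By \eqref{eq:tilting-char}, $T(x\cdot\mu)$ is a summand of $\tau_0^\mu\Theta_zT_{d'}$, and so of $E\otimes T_{d'}$ for a tilting module $E$. Since $\Phi$ is monoidal, it kills this module.

(2) The element $y$ lies in a finite set. By C2, there are $x,z\in W^+$ such that $z$ is in the left cell of $y$ and $h_{x,y,z}\ne0$. Then $T_z$ is a summand of $\Theta_yT_x$. By \eqref{eq:decomp}, it is a summand of $P^T_{\lambda\mu}T_x$, and so of $E\otimes T$ for a bounded tilting module $E$. Now $\pr_0(E\otimes T)=P^E_{00}T_d$ is a sum of modules $\Theta_{y'}T_d$. Hence $h_{d,y',z}\ne0$ for some $y'$, and $\mathbf a(y)=\mathbf a(z)\ge a$.
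\end{proof}

\subsection{Vanishing of the differential}

Let $(D,\partial)$ be the minimal complex of $T\otimes L$.

\begin{prop}\label{prop:vanishing}
We have $\Phi(\partial)=0$.
\end{prop}

\begin{proof}
Call the indecomposable tilting module with label $(x,\nu)$ \emph{relevant} if $\mathbf a(x)\le a$. Let $E$ be a bounded tilting module. We claim that all components of $\mathrm{id}_E\otimes\partial$ between relevant summands are radical.

The complex $E\otimes D$ is the sum of a contractible complex and the minimal complex $D'$ of $E\otimes T\otimes L$. So it suffices to show that each relevant module has the same multiplicity in $E\otimes D^i$ as in $D'^i$. Define a linear map
\[
F:\Q[W]\to N_{(1)}\otimes\Q[v^{\pm1}],\qquad F(b_y)=\sum_x\uN_x\otimes c^x_{w,y}(v).
\]
Let $W$ act on the target through its first factor. Expand $\tN_w$ in the basis $\uN_t$, and apply C3 with $v'=1$. Together with C1, this shows that for $\mathbf a(y)\ge a$ and $g\in\Q[W]$,
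\begin{equation}\label{eq:P15}
F(b_yg)-F(b_y)g\quad\text{involves only those $\uN_x$ with $\mathbf a(x)>a$.}
\end{equation}

Since $\tau_0^\mu\tau_\mu^0$ multiplies characters by $|W_\mu|$, we have
\[
g^{E\otimes T}_{\lambda\nu}=\sum_{\mu\in\overline C}|W_\mu|^{-1}g^T_{\lambda\mu}\,g^E_{\mu\nu}.
\]
For the same reason, Proposition \ref{prop:tensor} gives
\begin{align*}
\sum_i[\tau_\nu^0\pr_\nu(E\otimes D^i)]\otimes v^i&=\sum_\mu|W_\mu|^{-1}F(g^T_{\lambda\mu})\,g^E_{\mu\nu},\\
\sum_i[\tau_\nu^0\pr_\nu D'^i]\otimes v^i&=\sum_\mu|W_\mu|^{-1}F(g^T_{\lambda\mu}\,g^E_{\mu\nu}).
\end{align*}
By Lemma \ref{lem:a}(2) and \eqref{eq:P15}, the right sides have the same coefficient of $\uN_x$ whenever $\mathbf a(x)\le a$. This proves the claim.

By Lemma \ref{lem:a}(1), $\Phi$ kills the bounded indecomposable tilting modules which are not relevant. Hence $\mathrm{id}_E\otimes\partial$ has the same image under $\Phi$ as some radical morphism.

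Take $r$ as in Lemma \ref{lem:nilpotent}, and consider $\partial:D^i\to D^{i+1}$. The map $\partial^{\otimes r}$ is a composite of $r$ morphisms. Each is isomorphic to $\mathrm{id}_E\otimes\partial$, where $E$ is a tensor product of $r-1$ terms of $D$. These modules $E$ are bounded, because $r$ depends only on $R$. So $\Phi(\partial)^{\otimes r}$ is the image under $\Phi$ of a composite of $r$ radical morphisms between bounded tilting modules, and it vanishes. In $\Ver_p$ this forces $\Phi(\partial)=0$.
\end{proof}

\section{Jordan blocks on irreducible modules}

\subsection{The main result}

\begin{theorem}\label{theorem:main}
There is a bound $p_0$, depending only on $R$, with the following property. Let $p>p_0$, let $\phi:\SL_2\to G$ be as in \S\ref{sub:a1}, and let $L=L(w\cdot\lambda)$ be a restricted irreducible $G$-module. Then, as an $\SL_2(k)$-module,
\[
L\iso P\oplus\bigoplus_{j=0}^{p-2}\ \bigoplus_{n=0}^{\ell(w)}\bigl(L(j_n)\otimes L(n)^{[1]}\bigr)^{\oplus a_{j,n}}
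\]
for certain integers $a_{j,n}\ge0$, where $P$ is a direct sum of tilting modules $T(m)$ with $m\ge p-1$.
\end{theorem}

\begin{proof}
Since $\Phi$ is monoidal and $\Phi(\partial)=0$, there are isomorphisms
\begin{equation}\label{eq:key}
\Phi(T)\otimes\Phi^i(L)\iso\Phi^i(T\otimes L)\iso\Phi(D^i).
\end{equation}
By Lemma \ref{lem:bockstein}, they identify $\mathrm{id}\otimes\beta$ with $\Phi(\beta_D)$. By Proposition \ref{prop:tensor}, the map $\beta_D^i:D^{-i}\to D^i$ is an isomorphism. Tensoring with $\Phi(T)\ne0$ is exact and faithful, so $\beta^i:\Phi^{-i}(L)\to\Phi^i(L)$ is an isomorphism as well. The $S$-weights of $L$ are at most a fixed multiple of $p$, so Proposition \ref{prop:sl2} applies. Finally, $D^i=0$ for $i>\ell(w)$ by Proposition \ref{prop:HL0}, which gives the range of $n$.
\end{proof}

\subsection{The partitions}

Let $\zeta\in\C$ satisfy $\zeta^{2p}=1\ne\zeta^2$. For a $G$-module $M$, define a Laurent polynomial on the torus $Z(\C)$ by
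\[
\ch_\zeta M(z)=\ch M\bigl(\phi(\diag(\zeta,\zeta^{-1}))\,z\bigr).
\]
By Proposition \ref{prop:tensor},
\begin{equation}\label{eq:D}
\sum_iv^i\ch D^i=\sum_{(x,\mu)}\ \sum_{y\in W}e^T_{\lambda\mu}(y)\,c^x_{w,y}(v)\,\ch T(x\cdot\mu),
\end{equation}
where $(x,\mu)$ runs over the labels. Everything on the right is computed from Kazhdan--Lusztig polynomials by \eqref{eq:c}, \eqref{eq:tilting-char} and \eqref{eq:g}.

\begin{theorem}\label{theorem:formula}
In the situation of Theorem \ref{theorem:main}, the Laurent polynomial $\ch_\zeta T$ is non-zero and divides each $\ch_\zeta D^n$. For $1\le m\le p-1$, let $f_n(m)$ be the value of the quotient at $z=1$, with $\zeta=e^{\pi\sqrt{-1}\,m/p}$. Then
\[
a_{j,n}=\frac2p\sum_{m=1}^{p-1}\sin\frac{(j+1)m\pi}p\,\sin\frac{m\pi}p\,\bigl(f_n(m)-f_{n+2}(m)\bigr).
\]
The Jordan blocks of $u$ on $L$ of size less than $p$ are given by \eqref{eq:CG} and
\[
L\equiv\bigoplus_{j,n}\,(J_{j_n+1}\otimes J_{n+1})^{\oplus a_{j,n}} .
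\]
The remaining blocks have size $p$, and $\dim L=\sum_i(-1)^i\dim D^i/\dim T$ determines their number.
\end{theorem}

\begin{proof}
Put $[n]=(\zeta^n-\zeta^{-n})/(\zeta-\zeta^{-1})$. The torus $Z$ centralizes the image of $\phi$, so the $Z$-weight spaces $M_\theta$ of a $G$-module are $S$-modules. Negligible characters vanish at $\zeta$. Hence, for tilting $M$,
\[
\ch_\zeta M=\sum_{\theta,j}[\Phi(M_\theta):L(j)]\,[j+1]\,\theta .
\]
For $\zeta=e^{\pi\sqrt{-1}/p}$, all the $[j+1]$ are positive. Thus $\Phi(M)\ne0$ if and only if $\ch_\zeta M(1)\ne0$. In particular, the choice of $T$ in \S\ref{sub:choice} can be made from characters alone.

By Galois conjugation, $\ch_\zeta T\ne0$ whenever $\zeta$ has order $2p$. The weights of $T$ lie in $\Z R$, so \eqref{eq:minus-one} shows that $\ch_{-\zeta}T$ is a translate of $\ch_\zeta T$. This covers the $\zeta$ of order $p$.

The isomorphisms \eqref{eq:key} respect $Z$-weights. Therefore
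\[
\ch_\zeta D^n=\ch_\zeta T\cdot\sum_{\theta,j}[\Phi^n(L_\theta):L(j)]\,[j+1]\,\theta .
\]
This proves the divisibility, and it gives
\[
f_n(m)\sin\frac{m\pi}p=\sum_{j=0}^{p-2}[\Phi^n(L):L(j)]\,\sin\frac{(j+1)m\pi}p .
\]
Invert this finite sine transform and use \eqref{eq:ajn} to obtain $a_{j,n}$. Since $u$ is fixed by the Frobenius map, it acts on $L(j_n)\otimes L(n)^{[1]}$ as $J_{j_n+1}\otimes J_{n+1}$. The formula for $\dim L$ holds because $D$ represents $T\otimes L$.
\end{proof}

\begin{cor}\label{cor:all}
Let $p>p_0$, and let $V$ be any irreducible $G$-module. Write its highest weight as $\sum_ip^i\lambda_i$ with each $\lambda_i$ restricted.
\begin{enumerate}
\item As an $\SL_2(k)$-module, $V$ is the direct sum of a semisimple module and a module which is projective for $\SL_2(\F_p)$.
\item As a $\langle u\rangle$-module, $V\iso\bigotimes_iL(\lambda_i)$. So the partition of $u$ on $V$ is given by Theorem \ref{theorem:formula} and \eqref{eq:CG}.
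\end{enumerate}
\end{cor}

\begin{proof}
Steinberg's theorem gives $V\iso\bigotimes_iL(\lambda_i)^{[i]}$, and $\phi$ commutes with the Frobenius map. This proves (2).

For (1), expand the tensor product by Theorem \ref{theorem:main}. A term which has a twisted negligible factor is projective for $\SL_2(\F_p)$. Every other term can be regrouped as $\bigotimes_i(L(a_i)\otimes L(n_{i-1}))^{[i]}$, with all $a_i,n_i<p$. Each $L(a_i)\otimes L(n_{i-1})$ is tilting, so it is a sum of restricted simple modules and a negligible module. Now apply Steinberg's theorem for $\SL_2(k)$.
\end{proof}

\subsection{Unipotent and nilpotent partitions}

\begin{cor}\label{cor:compare}
Let $p>p_0$, and let $L$ be a restricted irreducible $G$-module. Then $u$ and $X$ have the same partition on $L$ if and only if $L$ is a tilting module for $\SL_2(k)$. This happens exactly when $a_{j,n}=0$ for all $j$ and all $n\ge1$.
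\end{cor}

\begin{proof}
The summands $P$ and $L_{j,0}$ are tilting, and the two partitions agree on them. Let $n\ge1$. Then $L_{j,n}$ is not tilting, and $X$ acts on it with $n+1$ blocks of size $j_n+1<p$. The module $J_{j_n+1}\otimes J_{n+1}$ is filtered by $n+1$ copies of $J_{j_n+1}$, and it has a block of size $\min(p,j_n+n+1)>j_n+1$. So on $L_{j,n}$ the rank of $(u-1)^i$ is at least that of $X^i$ for every $i$, and it is greater for $i=j_n+1$. Summing over the summands of $L$ gives the result.
\end{proof}

\subsection{Regular unipotent elements}

For the regular class the answer has a closed form. Let $I_w$ be the sum of Jordan blocks whose sizes are those of the Lefschetz operator on the intersection cohomology $\HH^*(\IC_w)$ of the Schubert variety $\overline{\Gr}_w$.

\begin{cor}\label{cor:regular}
Let $p>p_0$, let $u$ be regular, and let $L=L(w\cdot\lambda)$ be restricted. If $W_\lambda\ne1$, all Jordan blocks of $u$ on $L$ have size $p$. If $W_\lambda=1$, then
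\[
L\equiv J_{p-1}^{\otimes\ell(w)}\otimes I_w\otimes L(\lambda).
\]
\end{cor}

\begin{proof}
By Weyl's formula, the Weyl characters in singular linkage classes vanish at $\phi(\diag(\zeta,\zeta^{-1}))$. So $\Phi$ kills the tilting modules in those classes. Every indecomposable tilting module with highest weight outside the open fundamental alcove is a summand of a translate of one of them, and $\Phi$ kills it too.

Apply Proposition \ref{prop:tensor} with $E=k$. If $W_\lambda\ne1$, we get $\Phi^\bullet(L)=0$. If $W_\lambda=1$, then $\Phi^i(L)$ is a sum of copies of $\Phi(L(\lambda))$, and their number is the coefficient of $v^i$ in $c^e_{w,e}$. By the proof of Proposition \ref{prop:HL0}, this coefficient is $\dim\HH^i(\IC_w)$. It vanishes unless $i$ and $\ell(w)$ have the same parity. The result follows from \eqref{eq:ajn}, since $J_{p-1}\otimes J_{j+1}\equiv J_{p-1-j}$.
\end{proof}

\begin{example}
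Take $L=L(s_0\cdot0)$ and $u$ regular. The Schubert variety is a projective line, so $L$ restricts to $\SL_2(k)$ as the sum of $L(p-2)\otimes L(1)^{[1]}$ and a negligible module. Apart from blocks of size $p$, the element $u$ has one block, of size $p-2$, while $X$ has two blocks, of size $p-1$. If $G$ has rank at least $2$, then $L$ is restricted. So for each such $G$ the two partitions differ on a restricted irreducible module, however large $p$ may be.
\end{example}

\end{document}
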